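\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CI}{\mathcal{I}}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{uremark}[proposition]{Remark}
\newenvironment{remark}{\begin{uremark}\em}{\hfill$\Diamond$\end{uremark}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.\ }}{\hfill$\Box$\par\medskip}

\begin{document}
\title{The speed of a biased random walk\\ on slowly evolving percolation clusters}
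\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random walk with bias $\lambda$ on dynamical percolation on $\Z^d$, $d\geq2$, where edges are refreshed at rate $\mu$. For $\mu=0$ and $p>p_c$, the speed vanishes above a critical bias $\lambda_c$, while for $\mu>0$ it is always positive. We determine what happens as $\mu\downarrow0$, for every direction of the bias. For $\lambda\geq\lambda_c$, the speed is $\mu^{1-\lambda_c/\lambda+o(1)}$, and the diffusion constant has a second transition at $2\lambda_c$. For $\lambda<\lambda_c$, the speed converges to a positive limit that is strictly smaller than the static speed, and the rescaled walk converges to a motion with random pauses. Without an infinite cluster, the speed is $\mu^{1+o(1)}$.
\end{abstract}

\section{Introduction and Main Results}
\label{S1}
\subsection{Introduction}
\label{S1.1}
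This paper is about traps that do not last forever. We ask how much of the trapping transition of a biased random walk on a percolation cluster survives if the medium changes, however slowly.

The static model was proposed by Barma and Dhar \cite{BD}; see \cite{BF} for a survey. A strong bias pushes the walk into dead ends of the infinite cluster and keeps it there. Berger, Gantert and Peres \cite{BGP} and Sznitman \cite{Sz} proved that the speed is positive for a small bias $\lambda$ and zero for a large one. Fribergh and Hammond \cite{FH} showed that there is a single critical value $\lambda_c$, and that for $\lambda\geq\lambda_c$ the distance covered by time $t$ is $t^{\varrho+o(1)}$, where $\varrho=\lambda_c/\lambda$. For $1<\varrho<2$, the order of the fluctuations was found in \cite{BC}. Behind these results is the tail of the time spent in a trap, which is roughly $t^{-\varrho}$. For a one-dimensional trap of geometric length, Gantert and Klenke \cite{GK} computed the exact asymptotics of this tail.

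The standard model of a changing medium is dynamical percolation, in which each edge is resampled at rate $\mu$. Random walk in this medium was introduced by Peres, Stauffer and Steif \cite{PSS}. For the walk without bias, the main topic has been the dependence on small $\mu$, see for instance \cite{PSS,PSoS,HS,GJPSWY}. There, the picture is that a slow dynamics matters little as long as $p>p_c$. The biased walk was introduced by Andres, Gantert, Schmid and Sousi \cite{AGSS}. They proved that its speed is positive for all $\mu>0$ and all $\lambda>0$, so the transition at $\lambda_c$ disappears. For fixed $\mu$, the behaviour of the speed as $\lambda\to\infty$ was determined in \cite{AGSS,OS,YW}. These papers use regeneration times with expectation $e^{1/\mu}$, and they do not relate the model to the static one.

We show that the transition reappears in the dependence on $\mu$. A trap should not hold the walk for much longer than $1/\mu$. Cutting off the tail $t^{-\varrho}$ at this point suggests a speed $\mu^{1-\varrho}$ for $\varrho<1$, and we prove that this exponent is correct. For $\varrho>1$, the same reasoning suggests that the speed converges to the static speed. This turns out to be false. Roughly speaking, the walk is cut off from the infinite cluster at a rate of order $\mu$ and then waits for a time of order $1/\mu$. These pauses take up a fraction of the time that converges to a number strictly between $0$ and $1$.

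The main step is to construct regeneration times whose spatial extent is bounded uniformly in $\mu$, although their duration is not. We use the static estimates of \cite{Sz,FH} as an input. They are listed in Proposition~\ref{Pstatic}.

\subsection{Main results}
\label{S1.2}
Fix $d\geq2$, $p\in(0,1)$, $\lambda>0$ and a unit vector $\ell\in\R^d$. Let $\mu\geq0$. At time $0$, the edges of $\Z^d$ are open independently with probability $p$. Each edge is \emph{refreshed} at the times of its own Poisson process of rate $\mu$, that is, it is declared open with probability $p$ and closed otherwise. Write $\omega_t(b)=1$ if the edge $b$ is open at time $t$, and $\omega_t(b)=0$ otherwise.

The walk $X$ starts in $X_0=0$ and carries a Poisson clock of rate $1$. When the clock rings and the walk is in $x$, it chooses $z\in\{\pm e_1,\ldots,\pm e_d\}$ with probability
\begin{equation}
\label{Eq}
q(z):=\frac{e^{\lambda z\cdot\ell}}{\sum_{z'}e^{\lambda z'\cdot\ell}}
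\end{equation}
and \emph{examines} the edge $\{x,x+z\}$. It jumps to $x+z$ if this edge is open and stays in $x$ otherwise. Let $\PP_\mu$ and $\EE_\mu$ denote probability and expectation, averaged over the environment. For $\mu>0$, the limit
\begin{equation}
\label{Ev}
v_\mu:=\lim_{t\to\infty}\frac{X_t}{t}
\end{equation}
exists almost surely and is deterministic, see \cite[Theorem 1.2]{AGSS} and, for general $\ell$, \cite[Proposition 2.3]{YW}.

Assume first that $p>p_c$, and let $\CK$ be the infinite cluster of $\omega_0$. Under $\PP_0[\,\cdot\mid 0\in\CK]$, the jump chain of $X$ is the walk of \cite{Sz,FH}. By \cite[Proposition 1.1]{FH}, the limit
\begin{equation}
\label{Elc}
\lambda_c:=-\lim_{h\to\infty}\frac1{2h}\log\PP_0\big[\text{every infinite open path from $0$ visits }\{x\cdot\ell<-h\}\bigm| 0\in\CK\big]
\end{equation}
exists in $(0,\infty)$, where paths are self-avoiding. This is the critical bias. Let
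\begin{equation}
\label{Erho}
\varrho:=\frac{\lambda_c}{\lambda}\quad\mbox{ and }\quad\kappa:=\min(\varrho,1).
\end{equation}
If $\varrho>1$, then on $\{0\in\CK\}$ the limit \eqref{Ev} also exists for $\mu=0$, and $v_0\cdot\ell>0$. For small $\mu>0$, the random variable $t^{-1/2}(X_t-tv_\mu)\cdot\ell$ converges in law to a centred normal distribution. Its variance $\sigma_\mu^2$ is the diffusion constant. Both facts are recovered in Section~\ref{S2.3}.

\begin{theorem}
\label{T1}
Let $p>p_c$. As $\mu\downarrow0$, we have
\begin{equation}
\label{ET1}
v_\mu\cdot\ell=\mu^{1-\kappa+o(1)}\quad\mbox{ and }\quad\sigma_\mu^2=\mu^{1-2\kappa+o(1)}.
\end{equation}
Furthermore, $v_\mu/|v_\mu|$ converges to the asymptotic direction of the static walk on $\CK$.
\end{theorem}

Thus the diffusion constant tends to infinity for $\lambda<2\lambda_c$ and to zero for $\lambda>2\lambda_c$. Also, above $\lambda_c$, any fixed increase of the bias lowers the speed by a power of $\mu$.

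In the ballistic phase, we obtain exact asymptotics. For a finite measure $\nu$ on $(0,\infty)$, let $\Gamma$ be the subordinator with drift $1$ and L\'evy measure $\nu$, and let $W(t):=\inf\{w:\Gamma(w)>t\}$. So $W$ increases at unit speed, except that at rate $\nu(ds)$ it makes a pause of length $s$.

\begin{theorem}
\label{T2}
Let $p>p_c$ and $\lambda<\lambda_c$. There is a finite measure $\nu\neq0$ on $(0,\infty)$ with $\nu_j:=\int s^j\,\nu(ds)<\infty$, $j=1,2$, such that
\begin{equation}
\label{ET2}
\lim_{\mu\downarrow0}v_\mu=\frac{v_0}{1+\nu_1}\quad\mbox{ and }\quad
\lim_{\mu\downarrow0}\mu\,\sigma_\mu^2=\frac{\nu_2\,(v_0\cdot\ell)^2}{(1+\nu_1)^3}.
\end{equation}
In particular, the speed is discontinuous at $\mu=0$. Under $\PP_\mu[\,\cdot\mid0\in\CK]$, the process $(\mu X_{t/\mu})_{t\geq0}$ converges in law, locally uniformly, to $(W(t)\,v_0)_{t\geq0}$.
\end{theorem}

If there is no infinite cluster, the formula for the speed in \eqref{ET1} holds with $\kappa=0$.

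\begin{theorem}
\label{T3}
If $p<p_c$, there are constants $0<c<C<\infty$ such that $c\mu\leq v_\mu\cdot\ell\leq C\mu$ for all $\mu\in(0,1]$. If $p=p_c$ and there is almost surely no infinite cluster, then $v_\mu\cdot\ell=\mu^{1+o(1)}$.
\end{theorem}

The assumption at $p_c$ is well known to hold for $d=2$ (see \cite{Gr}) and for $d\geq11$ (see \cite{FvdH}). Proofs for all $d$ are given in the recent preprints \cite{OAI,New}.

\begin{remark}
For $\lambda\geq\lambda_c$, we do not determine the factors $\mu^{o(1)}$. In view of \cite{GK}, one may ask if for rational directions they contain a multiplicatively periodic function of $\mu$. This is left open.
\end{remark}

\subsection{Outline}
\label{S1.3}
We first show that the walk leaves a ball of radius $R$ within a time of order $R/\mu$ (Lemma~\ref{Lexit}). Up to that time, the number of refreshes near the walk is polynomial in $R$, whatever the value of $\mu$. This allows us to carry the exit estimate of \cite{FH} over to the dynamical model, uniformly in $\mu$ (Proposition~\ref{Ppath}). We then cut the path into independent blocks and distinguish two kinds:
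\begin{itemize}
\item[(1)] blocks in which the walk notices no change of the environment, and
\item[(2)] blocks in which it finds some edge in two different states.
\end{itemize}
The law of the first kind has a simple density with respect to the static law. As both laws have total mass one, this also bounds the probability of the second kind (Lemma~\ref{Lcompare}), and Theorem~\ref{T1} follows. For Theorem~\ref{T2}, we show that blocks of the second kind have probability of order $\mu$ and a tight diameter (Lemma~\ref{Lui}). For a bounded diameter, all relevant quantities are rational functions of $\mu$, so their limits exist. Theorem~\ref{T3} is proved in Section~\ref{S2.7}.

\section{Proofs}
\label{S2}
Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $d,p,\lambda,\ell$ and on auxiliary exponents, but never on $\mu$. By symmetry, we assume
$$a:=e_1\cdot\ell=\max_i|e_i\cdot\ell|.$$
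We call $x\cdot\ell$ the \emph{level} of the site $x$. The level of an edge is that of its midpoint. Let $T_\Lambda$ be the exit time from $\Lambda\subset\Z^d$, and let
$$H_h:=\inf\{t:X_t\cdot\ell\geq h\}\quad\mbox{ and }\quad S_n:=\inf\{t:|X_t|>n\}.$$

In Section~\ref{S2.6} we will need to insert one refresh by hand. Let $\PP_\mu^{b,s}$ be the law of the model in which the edge $b$ has an additional refresh at the deterministic time $s>0$. Let $\CP_\mu$ be the family consisting of $\PP_\mu$ and all the $\PP_\mu^{b,s}$. Estimates stated for $\PP\in\CP_\mu$ are uniform over this family.

\subsection{The time to leave a finite set}
\label{S2.1}
In this section, $p\in(0,1)$ is arbitrary. Let $\pi(x):=e^{2\lambda x\cdot\ell}$. We add idle rings to the clock of the walk so that it has rate $2$, and we denote the rings by $t_1<t_2<\ldots$. At time $t_k$, the walk moves according to the kernel
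$$K_kf(x):=f(x)+\frac12\sum_zq(z)\,\omega_{t_k}(\{x,x+z\})\big(f(x+z)-f(x)\big).$$
By \eqref{Eq}, we have $\pi(x)q(z)=\pi(x+z)q(-z)$. Hence $K_k$ is self-adjoint on $L^2(\pi)$, and $0\leq K_k\leq1$ by laziness. Let $P^\omega$ be the law of the walk given the whole evolution of the environment, including the refresh times. Each $K_k$ leaves $\pi$ invariant, and so does every product of these kernels. Therefore
\begin{equation}
\label{Eback}
P^\omega[X_t=y\mid X_s=x]\leq\frac{\pi(y)}{\pi(x)},\qquad s\leq t.
\end{equation}

For the walk without bias, exit times were bounded in \cite{PSoS} by means of evolving sets. With a bias, a direct $L^2$ estimate is enough.

\begin{lemma}
\label{Lexit}
Let $\mu\in(0,1]$ and $\PP\in\CP_\mu$. For every finite set $\Lambda\ni0$, we have
\begin{equation}
\label{Eexit}
\PP[X_{t_k}\in\Lambda]\leq\pi(\Lambda)^{1/2}e^{-c\mu k}\quad\mbox{ and }\quad\PP[T_\Lambda>t]\leq C\pi(\Lambda)^{1/2}e^{-c\mu t}.
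\end{equation}
Furthermore, $v_\mu\cdot\ell\geq c\mu$.
\end{lemma}
\begin{proof}
Let $f_k$ be the density with respect to $\pi$ of the law of $X_{t_k}$, given the environment and the rings (with $t_0=0$). Then $f_k=K_kf_{k-1}$, and $\|f_0\|=1$ in $L^2(\pi)$. Write $f=f_{k-1}$. Since $K_k^2\leq K_k$,
$$\|f\|^2-\|f_k\|^2\geq\langle f,(1-K_k)f\rangle\geq\frac{q(e_1)}2\sum_x\pi(x)\,\omega_{t_k}(\{x,x+e_1\})\big(f(x+e_1)-f(x)\big)^2.$$
Condition on the rings and the environment up to time $t_{k-1}$. This determines $f$. Each edge is refreshed before $t_k$ with probability at least $\mu/(2+\mu)$, so it is open at time $t_k$ with probability at least $p\mu/3$. Moreover, $\|f(\cdot+e_1)\|=e^{-\lambda a}\|f\|$, and hence
$$\|f(\cdot+e_1)-f\|\geq(1-e^{-\lambda a})\|f\|.$$
We infer $\EE[\|f_k\|^2]\leq(1-c\mu)^k$, and the first bound follows by the Cauchy--Schwarz inequality. For the second one, take $k=\lfloor t\rfloor$ and note that $\PP[t_k>t]\leq Ce^{-ct}$.

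Finally, let $\Lambda=\{x:|x|\leq k,\ x\cdot\ell\leq c'\mu k\}$. For a small constant $c'$, the first bound tends to $0$ as $k\to\infty$. Since $t_k/k\to1/2$, we get $v_\mu\cdot\ell\geq2c'\mu$.
\end{proof}

\subsection{The shape of the path}
\label{S2.2}
From here to the end of Section~\ref{S2.6}, let $p>p_c$. Complete $\ell$ to an orthonormal basis $\ell,\ell_2,\ldots,\ell_d$ and let
$$B_L:=\big\{x\in\Z^d:\ |x\cdot\ell|<L,\ |x\cdot\ell_i|<L^{d+4}\mbox{ for }i=2,\ldots,d\big\}.$$
An exit from $x+B_L$ is called \emph{forward} if the level of the exit point is at least $x\cdot\ell+L$, and \emph{bad} otherwise.

\begin{proposition}[Sznitman; Fribergh and Hammond]
\label{Pstatic}
Under $\PP_0[\,\cdot\mid0\in\CK]$, the following statements hold.
\begin{itemize}
\item[(i)] Almost surely, $X_t\cdot\ell\to\infty$.
\item[(ii)] The exit from $B_L$ is bad with probability at most $Ce^{-cL}$.
\item[(iii)] For $\varrho'<\varrho$, $t\geq2$ and $L=\lceil(\log t)^2\rceil$, we have $T_{B_L}>t$ with probability at most $Ct^{-\varrho'}$.
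\item[(iv)] If $\varrho<1$, then $\log H_h/\log h\to1/\varrho$ almost surely.
\end{itemize}
\end{proposition}

For the jump chain, these are \cite[Theorem 1.2]{Sz} and Theorem 1.10, Proposition 1.8 and Theorem 1.5 of \cite{FH}. They carry over to $X$ since its jump rates on $\CK$ lie in $[\min q,1]$.

Let $g(x,\omega_0)$ be the probability that the static walk in $\omega_0$, started in $x$, makes a bad exit from $x+B_L$. The radius of a finite cluster has an exponential tail, see \cite[Theorems 8.18 and 8.21]{Gr}. Together with (ii), this gives the unconditional bound
\begin{equation}
\label{Eg}
\EE_0[g(x,\omega_0)]\leq Ce^{-cL}.
\end{equation}

For integers $R\geq100$ and a constant $\alpha$ to be chosen below, let $G_R$ be the event that
\begin{equation}
\label{EG}
H_{R^2}\leq\frac{R^3}{\mu},\qquad|X_t|\leq R^\alpha\quad\mbox{and}\quad(X_s-X_t)\cdot\ell\leq R\quad\mbox{ for all }s\leq t\leq H_{R^2}.
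\end{equation}

\begin{proposition}
\label{Ppath}
There is an $\alpha<\infty$ such that $\PP[G_R^c]\leq Ce^{-cR}$ for all $\mu\in(0,1]$ and $\PP\in\CP_\mu$.
\end{proposition}
\begin{proof}
Let $L:=\lfloor R/10\rfloor$ and $t^*:=R^3/\mu$. Let $E$ be the set of edges with an endpoint in $B_L$. We cut the path into stages. Let $s_0:=0$ and $x_i:=X_{s_i}$. Stage $i$ starts at time $s_i$ and ends at the first time $s_{i+1}>s_i$ when the walk leaves $x_i+B_L$ or an edge of $x_i+E$ is refreshed. Let
$$M:=2R^3|E|+1\quad\mbox{ and }\quad n:=(M+1)R^2.$$
Both numbers and the diameter of $B_L$ are polynomially bounded in $R$. Hence we can choose $\alpha$ such that the walk surely stays in $\Lambda:=\{|x|\leq R^\alpha\}$ during the first $n$ stages. Let $\CS$ consist of $0$ and of the times in $[0,t^*]$ when an edge of $\Lambda+E$ is refreshed. Then $\EE[|\CS|^2]\leq R^C$, uniformly in $\mu$. Each of the following four statements fails with probability at most $Ce^{-cR}$.

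\emph{(a) The walk leaves $\Lambda\cap\{x\cdot\ell<R^2\}$ by time $t^*$.} By \eqref{Eexit}, this fails with probability at most $C|\Lambda|^{1/2}\exp(\lambda R^2-cR^3)$.

\emph{(b) Up to time $t^*$, at most $M$ stages end with a refresh.} Apart from the one additional refresh, such endings occur at the constant rate $\mu|E|$. So their number is Poisson with mean $R^3|E|$.

\emph{(c) If $s\leq t$ are in $\CS$ and $X_s,X_t\in\Lambda$, then $(X_s-X_t)\cdot\ell\leq L$.} The set $\CS$ is deterministic under $P^\omega$. By \eqref{Eback}, the probability of failure is at most $\EE[|\CS|^2]\,|\Lambda|^2e^{-2\lambda L}$.

\emph{(d) No stage $i<n$ with $s_i\leq t^*$ ends with a bad exit.} During a stage, the walk moves in a static environment. By the strong Markov property under $P^\omega$, the probability of failure is at most
$$n\,\EE\Big[\sum_{x\in\Lambda}\sum_{s\in\CS}g(x,\omega_s)\Big].$$
Given all refresh times, each $\omega_s$ is a Bernoulli percolation. By \eqref{Eg}, this expression is at most $Cn|\Lambda|\,\EE[|\CS|]\,e^{-cL}$.

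Assume now (a)--(d). Let $I$ be the largest $i<n$ with $s_i\leq t^*\wedge H_{R^2}$. Call $i\leq I$ \emph{marked} if $i=0$ or if stage $i-1$ ends with a refresh. For marked $i$, we have $s_i\in\CS$. For unmarked $i$, we have $(x_i-x_{i-1})\cdot\ell\geq L$ by (d). We claim that
\begin{equation}
\label{Edrop}
(x_i-x_j)\cdot\ell\leq2L\quad\mbox{ for all }i\leq j\leq I.
\end{equation}
This is clear if there is no marked index in $(i,j]$. Otherwise, let $i'$ and $j'$ be the first and the last one. The level drops by at most $L$ from $x_i$ to $x_{i'}$, by at most $L$ from $x_{i'}$ to $x_{j'}$ due to (c), and it does not drop from $x_{j'}$ to $x_j$. This shows \eqref{Edrop}.

Hence the levels of $x_0,\ldots,x_I$ lie in $[-2L,R^2+1]$, and a run of unmarked indices has length at most $(R^2+1+2L)/L<R^2-1$. By (b), there are at most $M+1$ marked indices. Thus $I+1<n$, which means that the stages $0,\ldots,I$ cover $[0,t^*\wedge H_{R^2}]$. So the walk stays in $\Lambda$ during this time, and (a) yields $H_{R^2}\leq t^*$. Within a stage, the level differs from its initial value by at most $L+1$. By \eqref{Edrop}, it therefore never drops by more than $4L+2\leq R$.
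\end{proof}

Let $G_R^*:=\bigcap_{R'\geq R}G_{R'}$. Applying \eqref{EG} between the times $H_{R'^2}$ and $H_{(R'+1)^2}$, we get
\begin{equation}
\label{EGstar}
\PP[G_R^*]\geq1-Ce^{-cR},\quad\mbox{ and on $G_R^*$, }\quad X_t\cdot\ell\geq R^2-R-1\mbox{ for all }t\geq H_{R^2}.
\end{equation}

\subsection{The regeneration blocks}
\label{S2.3}
The \emph{history} up to time $t$ is the list of the examinations in $[0,t]$, with their times, directions and results. Let $\CF_t$ be the $\sigma$-field it generates. The likelihood of a history is a product. One factor accounts for the times and directions and does not depend on $\mu$. In addition, each edge contributes the probability that it is in the recorded states at the recorded times. This has two consequences.

First, given the history up to a stopping time, the edges not examined so far evolve according to their unconditional law. Second, call a history \emph{consistent} if no edge was found in two different states. On the consistent histories, the law under $\PP_\mu$ has a density $\varphi_\mu$ with respect to the law under $\PP_0$. If the history has duration $t$ and involves $N$ different edges, then
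\begin{equation}
\label{Ephi}
e^{-\mu Nt}\leq\varphi_\mu\leq1,
\end{equation}
since an edge keeps its state for time $t$ with probability at least $e^{-\mu t}$.

We use a variant of the regeneration times of Sznitman and Zerner \cite{SZ}, formulated in terms of examined edges. Let $E^+(x)$ be the set of edges of level strictly larger than $x\cdot\ell-a/2$. Let $D$ be the first time when an edge outside $E^+(0)$ is examined. A jump time $\sigma$ is called \emph{fresh} if no edge of $E^+(X_\sigma)$ has been examined in $[0,\sigma]$. It is \emph{spoiled} once an edge outside $E^+(X_\sigma)$ is examined after time $\sigma$. The fresh times that are never spoiled are the regeneration times $\tau_1<\tau_2<\ldots$.

Fresh times are easy to produce. For $h>0$, all edges examined up to time $H_h$ have a level less than $X_{H_h}\cdot\ell+a/2$. Hence, given $\CF_{H_h}$ and $H_h<\infty$,
\begin{equation}
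\label{Efresh}
\mbox{with probability $p\,q(e_1)$, the next examination is a jump by $e_1$, and this jump is fresh.}
\end{equation}

A \emph{block} is a history that ends at a fresh time, involves only edges of $E^+(0)$, and in which all earlier fresh times have been spoiled. Denote by $\tau$ its duration, by $\Delta:=X_\tau$ its displacement, by $r:=\max_{t\leq\tau}|X_t|$ its radius and by $N\leq Cr^d$ the number of edges involved. Note that $\Delta\cdot\ell>0$. For $\mu\geq0$, define a measure on blocks by
$$\QQ_\mu[F]:=\EE_\mu\Big[\sum_\sigma F(\mbox{history up to }\sigma)\,\1_{\{\text{the history up to $\sigma$ is a block}\}}\Big].$$
The sets $E^+(X_\sigma)$ decrease along the fresh times. So $\tau_1=\sigma$ if and only if $\sigma$ is fresh, all earlier fresh times are spoiled by time $\sigma$, and $\sigma$ is never spoiled. Given $\CF_\sigma$, the last event has probability $\PP_\mu[D=\infty]$. Hence
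\begin{equation}
\label{EQ}
\EE_\mu\big[F(\mbox{history up to }\tau_1);\,D=\infty,\,\tau_1<\infty\big]=\PP_\mu[D=\infty]\,\QQ_\mu[F].
\end{equation}
For the same reason, given $\tau_1<\infty$ and the history up to $\tau_1$, the shifted walk has the law $\PP_\mu[\,\cdot\mid D=\infty]$.

The edge $\{-e_1,0\}$ is not in $E^+(0)$, and a static walk on a finite cluster will examine it eventually. Therefore, $\PP_0$-almost surely,
\begin{equation}
\label{Efinite}
\{D=\infty\}\subset\{0\in\CK\}\quad\mbox{ and }\quad S_n\wedge D<\infty\mbox{ for all }n.
\end{equation}

\begin{lemma}
\label{Ldelta}
There are $\delta>0$ and $\mu_0\in(0,1/3]$ such that $\PP[D=\infty]\geq\delta$ for all $\mu\in[0,\mu_0]$ and $\PP\in\CP_\mu$.
\end{lemma}
\begin{proof}
Let first $\mu=0$ and $U:=\{x\cdot\ell>1\}$. By Proposition~\ref{Pstatic}(i) and translation invariance, there is an $n$ such that, with positive probability, the walk started in $ne_1$ stays in $U$ and tends to infinity. Let $J:=\{0,e_1,\ldots,ne_1\}$. For a set of environments of positive probability, there is thus a site $x$, connected to $ne_1$ inside $U$, from which the walk has a positive chance to stay in $U\setminus J$ forever. This remains true if we open the $n$ edges of the segment $J$. After that, the walk can go from $0$ to $x$ examining only edges of $E^+(0)$. Hence $\delta_0:=\PP_0[D=\infty]>0$.

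By \eqref{Efinite} and Proposition~\ref{Pstatic}(i), we have $\PP_0[H_{R^2}<D]\geq\delta_0$. By \eqref{Ephi} and Fatou's lemma, $\liminf_{\mu\downarrow0}\PP_\mu[H_{R^2}<D]\geq\delta_0$. By \eqref{EGstar},
$$\PP_\mu[D=\infty]\geq\PP_\mu[H_{R^2}<D]-Ce^{-cR}.$$
Choosing first $R$ and then $\mu_0$, we get $\PP_\mu[D=\infty]\geq\delta_0/2$ for $\mu\leq\mu_0$. Finally, given everything else, an additional refresh has no effect with probability at least $\min(p,1-p)$.
\end{proof}

Let $r_1:=\sup_{t\leq\tau_1}|X_t|$.

\begin{lemma}
\label{Lsize}
For $\mu\in(0,\mu_0]$ and $\PP\in\CP_\mu$, we have
\begin{equation}
\label{Esize1}
\PP[r_1+\mu\tau_1>x]\leq C\exp(-x^c),\qquad x\geq0.
\end{equation}
Furthermore, $\QQ_\mu$ is a probability measure and
\begin{equation}
\label{Esize2}
\QQ_\mu[r+\mu\tau>x]\leq C\exp(-x^c),\qquad x\geq0.
\end{equation}
\end{lemma}
\begin{proof}
The times $\eta_j:=H_{4Rj}$ are finite by Proposition~\ref{Ppath}. For $1\leq j\leq R/8$, let $A_j$ be the event that the first examination after $\eta_j$ is a fresh jump that is not spoiled by time $\eta_{j+1}$. Then $A_j\in\CF_{\eta_{j+1}}$. The family $\CP_\mu$ is stable under shifts of the environment in space and time. So \eqref{Efresh} and Lemma~\ref{Ldelta} give $\PP[A_j\mid\CF_{\eta_j}]\geq p\,q(e_1)\delta$. Hence some $A_j$ occurs, except with probability $Ce^{-cR}$.

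The fresh jump in $A_j$ ends at a level of at most $4Rj+2$. On $G_R^*$, the level stays at or above $4Rj+3R$ after time $\eta_{j+1}$, by \eqref{EG} and \eqref{EGstar}. So on $A_j\cap G_R^*$ this jump is never spoiled. Then $\tau_1\leq H_{R^2}$, and hence $r_1\leq R^\alpha$ and $\mu\tau_1\leq R^3$. This shows \eqref{Esize1}. The rest follows from \eqref{EQ} and Lemma~\ref{Ldelta}.
\end{proof}

Thus for $\mu\in(0,\mu_0]$, the pieces of the history between successive regeneration times are independent with law $\QQ_\mu$, and they are independent of the piece before $\tau_1$. The law of large numbers and the central limit theorem for renewal reward processes give
\begin{equation}
\label{Eformula}
v_\mu=\frac{\QQ_\mu[\Delta]}{\QQ_\mu[\tau]}\quad\mbox{ and }\quad\sigma_\mu^2=\frac{\QQ_\mu\big[(\Delta\cdot\ell-\tau\,v_\mu\cdot\ell)^2\big]}{\QQ_\mu[\tau]}.
\end{equation}

Let $\CI$ be the set of inconsistent blocks. On its complement, we have $\QQ_\mu=\varphi_\mu\QQ_0$.

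\begin{lemma}
\label{Lcompare}
The measure $\QQ_0$ is a probability measure with $\QQ_0[r>x]\leq C\exp(-x^c)$, and
\begin{equation}
\label{Eincons}
\QQ_\mu[\CI]\leq\QQ_0[1\wedge\mu N\tau],\qquad\mu\leq\mu_0.
\end{equation}
As $\mu\downarrow0$, we have $\QQ_\mu\to\QQ_0$ in total variation and $\QQ_\mu[\Delta]\to\QQ_0[\Delta]$.
\end{lemma}
\begin{proof}
Since $\varphi_\mu\to1$, Fatou's lemma shows that $\QQ_0$ has mass at most $1$ and inherits the bound on $r$ from \eqref{Esize2}. By \eqref{EQ},
$$\delta\,\QQ_\mu[\CI,\,r\leq n]\leq\PP_\mu[\mbox{the history up to $S_n\wedge D$ is inconsistent}].$$
The right hand side tends to $0$ by \eqref{Ephi} and \eqref{Efinite}. Together with \eqref{Esize2}, this shows $\QQ_\mu[\CI]\to0$. Hence $\QQ_0[1]\geq\QQ_0[\varphi_\mu]\to1$. Now $\QQ_\mu[\CI]=\QQ_0[1-\varphi_\mu]$, which gives \eqref{Eincons} and the convergence in total variation. The last claim follows since $|\Delta|\leq r$ is uniformly integrable.
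\end{proof}

By \eqref{Efresh}, we have $\PP_0[\tau_1<\infty\mid\CF_{H_h}]\geq p\,q(e_1)\delta$ on $\{H_h<\infty\}$. By L\'evy's zero-one law, $\tau_1<\infty$ holds $\PP_0$-almost surely on $\{0\in\CK\}$. So the static walk on $\CK$ is also made up of independent blocks. Its asymptotic direction is that of $\QQ_0[\Delta]$, and
\begin{equation}
\label{Ev0}
v_0=\frac{\QQ_0[\Delta]}{m_0},\qquad\mbox{where }m_0:=\QQ_0[\tau]\in(0,\infty].
\end{equation}

\subsection{The tail of the length of a static block}
\label{S2.4}
Tail bounds for the usual static regeneration times can be found in \cite{FH,BC}. As our blocks are defined differently, we derive what we need from Proposition~\ref{Pstatic}.

\begin{lemma}
\label{Lupper}
For every $\varrho'\in(0,\varrho)$ and all $n\in\N$ and $t\geq1$, we have
\begin{equation}
\label{Eupper}
\PP_0[S_n\wedge D\geq t]\leq Cn^Ct^{-\varrho'}\quad\mbox{ and }\quad\QQ_0[\tau>t]\leq Ct^{-\varrho'}.
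\end{equation}
\end{lemma}
\begin{proof}
The event $\{S_n\wedge D\geq t\}$ does not depend on the edges outside $E^+(0)$. By Lemma~\ref{Ldelta} and \eqref{Efinite}, the origin is connected to infinity inside $E^+(0)$ with probability at least $\delta$. Apply the reflection $x\mapsto-e_1-x$. With probability at least $p\delta$, the edge $\{-e_1,0\}$ is open and $-e_1$ is connected to infinity by edges of level less than $-a/2$. By independence,
$$p\delta\,\PP_0[S_n\wedge D\geq t]\leq\PP_0[S_n\geq t,\,0\in\CK].$$
Let $t':=t/(n+2)$. We may assume $t'\geq2$. Let $L:=\lceil(\log t')^2\rceil$. Run the walk until it leaves $B_L$, then until it leaves the translate of $B_L$ centred at the exit point, and so on. If the first $n+1$ exits are forward and each takes time at most $t'$, then $S_n<t$. So on $\{S_n\geq t\}$ one of them fails, and the first failure starts in a site $x$ with $|x|\leq n$. By the Markov property under $P^\omega$, a union bound over $x$ and Proposition~\ref{Pstatic}(ii) and (iii),
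$$\PP_0[S_n\geq t,\,0\in\CK]\leq Cn^{d+1}\big((t')^{-\varrho'}+e^{-cL}\big).$$
This gives the first bound. By \eqref{EQ}, we have $\QQ_0[\tau>t]\leq\QQ_0[r>n]+\delta^{-1}\PP_0[S_n\wedge D\geq t]$. Take $n=\lceil t^\ve\rceil$ with a small $\ve$, and use the first bound with a slightly larger $\varrho'$.
\end{proof}

\begin{lemma}
\label{Llower}
Let $\varrho<1$ and $\ve\in(0,1)$. For all large $t$, we have $\QQ_0[t^{1-\ve}<\tau\leq t]\geq t^{-\varrho-\ve}$.
\end{lemma}
\begin{proof}
Let $\ve'>0$ be small, $s:=t^{1-\ve/2}$ and $k:=\lceil s^{\varrho+\ve'}\rceil$. Under $\PP_0[\,\cdot\mid D=\infty]$, the time $\tau_k$ is a sum of $k$ independent copies of $\tau$, and $X_{\tau_k}\cdot\ell$ grows linearly in $k$. By \eqref{Efinite} and Proposition~\ref{Pstatic}(iv), the probability of $\{\tau_k>s\}$ tends to $1$. By Markov's inequality, it is at most $k\,\QQ_0[\tau\wedge s]/s$. Hence for large $t$, using \eqref{Eupper},
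$$s^{1-\varrho-2\ve'}\leq\QQ_0[\tau\wedge s]\leq Ct^{(1-\ve)(1-\varrho+\ve')}+s\,\QQ_0[t^{1-\ve}<\tau\leq t]+Cs\,t^{-\varrho+\ve'}.$$
Since $0<\varrho<1$, the first and the last term on the right are of smaller order than the left hand side if $\ve'$ is small enough. The claim follows.
\end{proof}

\subsection{The time spent in a block}
\label{S2.5}
For every bias, the dynamics can lock the walk in at a single site.

\begin{lemma}
\label{Lcut}
For $\mu\in(0,\mu_0]$, we have $\QQ_\mu[\CI,\,\tau\geq1/\mu]\geq c\mu$.
\end{lemma}
\begin{proof}
With probability at least $c\mu$, the edges at the site $e_1$ behave as follows. The edge $\{0,e_1\}$ is open during $[0,1]$ and closed during $[2,3/\mu]$. The edge $\{e_1,2e_1\}$ is closed during $[0,1/\mu]$ and open during $[2/\mu,3/\mu]$. The others are closed during $[0,3/\mu]$.

Independently, the following has probability at least $c$. There is exactly one examination in $[0,2]$, and it has direction $e_1$ and takes place before time $1$. There is one with direction $-e_1$ in $[2,3]$, and there is one with direction $e_1$ in $[2/\mu,3/\mu]$.

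Then the jump to $e_1$ is spoiled by time $3$, and the next jump leads to $2e_1$ at a time in $[1/\mu,3/\mu]$. This jump is fresh and completes an inconsistent block.
\end{proof}

\begin{proposition}
\label{Pmoments}
For $j=1,2$, we have $\QQ_\mu[\tau^j]=\mu^{\kappa-j+o(1)}$ as $\mu\downarrow0$.
\end{proposition}
\begin{proof}
Let $\ve\in(0,1)$, $\kappa'\in(0,\kappa)$ and $t:=\mu^{-1-\ve}$. By \eqref{Esize2}, we have $\QQ_\mu[\tau^j;\tau>t]\to0$. Under $\QQ_0$, the number $N$ has all moments. By \eqref{Eupper} and H\"older's inequality, $\QQ_0[(N\tau)^{\kappa'}]<\infty$. Using \eqref{Eincons} and $1\wedge x\leq x^{\kappa'}$, we get
$$\QQ_\mu[\tau^j;\tau\leq t]\leq\QQ_0[\tau^j;\tau\leq t]+t^j\,\QQ_\mu[\CI]\leq Ct^{j-\kappa'}+Ct^j\mu^{\kappa'}.$$
This proves the upper bound.

For $\kappa=1$, the lower bound follows from Lemma~\ref{Lcut}. For $\kappa=\varrho<1$, let now $t:=\mu^{-1+\ve}$. By \eqref{Ephi} and Lemma~\ref{Llower}, for small $\mu$,
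$$\QQ_\mu[\tau>t^{1-\ve}]\geq e^{-1}\,\QQ_0\big[t^{1-\ve}<\tau\leq t,\ N\leq\mu^{-\ve}\big]\geq c\,t^{-\varrho-\ve},$$
since $\QQ_0[N>\mu^{-\ve}]$ decays faster than any power of $\mu$. Hence $\QQ_\mu[\tau^j]\geq c\,t^{j(1-\ve)-\varrho-\ve}$. Now let $\ve\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We have $\QQ_\mu[\Delta]\to\QQ_0[\Delta]$ and $\QQ_0[\Delta]\cdot\ell>0$. So the statements on $v_\mu$ follow from \eqref{Eformula} and Proposition~\ref{Pmoments}. Furthermore,
$$\QQ_\mu\big[(\tau\,v_\mu\cdot\ell)^2\big]=\mu^{-\kappa+o(1)}\to\infty,$$
whereas $\QQ_\mu[(\Delta\cdot\ell)^2]$ is bounded. By \eqref{Eformula} and the triangle inequality,
\begin{equation}
\label{Esigma}
\sigma_\mu^2=(1+o(1))\,(v_\mu\cdot\ell)^2\,\frac{\QQ_\mu[\tau^2]}{\QQ_\mu[\tau]}.
\end{equation}
The right hand side equals $\mu^{1-2\kappa+o(1)}$.
\end{proof}

\subsection{The pauses of the ballistic walk}
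\label{S2.6}
In this section, let $\varrho>1$. Then $m_0<\infty$ by \eqref{Eupper}. The inconsistent blocks now contribute to $\QQ_\mu[\tau]$ on the same order as the consistent ones. So we need a bound on their radius that retains the full factor $\mu$.

\begin{lemma}
\label{Lui}
For $\mu\in(0,\mu_0]$ and $n\in\N_0$, we have
$$\QQ_\mu\big[(1+\mu\tau)^3;\ \CI,\ r>n\big]\leq C\mu\exp(-n^c).$$
\end{lemma}
\begin{proof}
By summation, it is enough to treat the event $\{n-1<r\leq n\}$ for $n\geq1$. Let $E_n$ be the set of edges with an endpoint in $\{|x|\leq n\}$. Let $A_s$ be the event that $S_n\wedge D\geq s$ and that the history on $[0,s)$ is consistent. Let
$$V:=(1+\mu\tau_1)^3\,\1_{\{r_1>n-1\}}.$$
Assume that $D=\infty$, $r_1\leq n$, and that the history up to $\tau_1$ is inconsistent. The first examination that contradicts an earlier one concerns an edge $b\in E_n$. This edge was refreshed at some earlier time $s$, and $A_s$ occurs. We sum over all refreshes and use \eqref{EQ} and Mecke's formula \cite[Theorem 4.1]{LP} to get
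$$\delta\,\QQ_\mu\big[(1+\mu\tau)^3;\ \CI,\ n-1<r\leq n\big]\leq\mu\sum_{b\in E_n}\int_0^\infty\EE_\mu^{b,s}[V;A_s]\,ds.$$
The additional refresh does not affect $A_s$. Fix $1<\beta<\varrho'<\varrho$. By \eqref{Ephi} and \eqref{Eupper},
$$\PP_\mu^{b,s}[A_s]=\PP_\mu[A_s]\leq\PP_0[S_n\wedge D\geq s]\leq Cn^C(1+s)^{-\varrho'}.$$
By \eqref{Esize1}, the $L^{\beta/(\beta-1)}$ norm of $V$ under $\PP_\mu^{b,s}$ is at most $C\exp(-n^c)$, uniformly in $b$ and $s$. By H\"older's inequality, the integrand is at most $Cn^C(1+s)^{-\varrho'/\beta}\exp(-n^c)$. This is integrable in $s$, and the claim follows.
\end{proof}

Define finite measures on $[0,\infty)$ by
$$\Pi_\mu:=\mu^{-1}\,\QQ_\mu[\CI,\ \mu\tau\in\cdot\,].$$
For $\theta>0$, let
\begin{equation}
\label{EPhi}
\Phi_\mu(\theta):=\frac{\QQ_\mu[1-e^{-\theta\mu\tau}]}{\mu}=\QQ_0\Big[\varphi_\mu\,\frac{1-e^{-\theta\mu\tau}}{\mu}\Big]+\int(1-e^{-\theta s})\,\Pi_\mu(ds).
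\end{equation}
To see that this converges, we reduce it to a finite Markov chain. A reduction of this kind is used in \cite{YW} for expansions at large bias.

\begin{proposition}
\label{Plimit}
There is a finite measure $\nu\neq0$ on $(0,\infty)$ with $\nu_1,\nu_2<\infty$ such that, as $\mu\downarrow0$,
\begin{equation}
\label{Elimit1}
\Phi_\mu(\theta)\to m_0\Big(\theta+\int(1-e^{-\theta s})\,\nu(ds)\Big)\quad\mbox{ for all }\theta>0,
\end{equation}
\begin{equation}
\label{Elimit2}
\QQ_\mu[\tau]\to m_0(1+\nu_1)\quad\mbox{ and }\quad\mu\,\QQ_\mu[\tau^2]\to m_0\nu_2.
\end{equation}
\end{proposition}
\begin{proof}
Fix $n$. We keep track of the position of the walk, the states of the edges in $E_n$, the set of edges examined so far, and the set of positions at the fresh times that are not yet spoiled. Killed at time $S_n\wedge D$, this is a finite Markov chain. Its generator $\mathcal{L}_\mu$ is an affine function of $\mu$, and its initial distribution $u$ does not depend on $\mu$. For $\mu>0$, killing is certain from every state. The state and the chosen direction determine whether the next examination completes a block with $r\leq n$. Let $w$ be the vector of the rates of such examinations. It does not depend on $\mu$ either. For $\theta\geq0$, the definition of $\QQ_\mu$ yields
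$$\QQ_\mu\big[e^{-\theta\mu\tau};\,r\leq n\big]=u\,(\theta\mu-\mathcal{L}_\mu)^{-1}w.$$
By Cramer's rule, this is a rational function of $\mu$. Hence so is $\mu^{-1}\QQ_\mu[1-e^{-\theta\mu\tau};\,r\leq n]$. By \eqref{EPhi} and Lemma~\ref{Lui}, the latter function is bounded on $(0,\mu_0]$, so it has a limit as $\mu\downarrow0$. The blocks with $r>n$ contribute at most $\theta\,\QQ_0[\tau;r>n]+C\exp(-n^c)$ to $\Phi_\mu(\theta)$, uniformly in $\mu$. Therefore $\Phi_\mu(\theta)$ converges.

The first term on the right of \eqref{EPhi} tends to $\theta m_0$ by dominated convergence. So the second term converges for each $\theta$. By Lemma~\ref{Lui}, the integrals $\int(1+s)^3\,\Pi_\mu(ds)$ are bounded. Thus $(\Pi_\mu)$ is weakly relatively compact. By uniqueness of Laplace transforms, all limit points have the same restriction to $(0,\infty)$, which we call $m_0\nu$. This proves \eqref{Elimit1} and
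$$\int s^j\,\Pi_\mu(ds)\to m_0\nu_j<\infty,\qquad j=1,2.$$
By Lemma~\ref{Lcut}, we have $\nu_1>0$.

It remains to add the consistent blocks in \eqref{Elimit2}. Clearly, $\QQ_0[\varphi_\mu\tau]\to m_0$. Choose $\ve\in(0,1)$ with $\QQ_0[\tau^{1+\ve}]<\infty$ and let $t:=\mu^{-1-\ve}$. By \eqref{Esize2},
$$\mu\,\QQ_0[\varphi_\mu\tau^2]\leq C\mu\,t^{1-\ve}+\mu\,\QQ_\mu[\tau^2;\tau>t]\to0.$$
This completes the proof.
\end{proof}

\begin{lemma}
\label{Lstart}
The $\PP_\mu$-probability of the symmetric difference of $\{0\in\CK\}$ and $\{\tau_1\leq\mu^{-1/2}\}$ tends to $0$ as $\mu\downarrow0$.
\end{lemma}
\begin{proof}
Suppose the cluster of $0$ in $\omega_0$ is finite. With probability tending to $1$, no edge meeting it is refreshed before time $\mu^{-3/4}$, and the walk examines all its edges during $(\mu^{-1/2},\mu^{-3/4})$. This spoils all fresh times up to $\mu^{-1/2}$.

For the converse, let $X'$ be the static walk in $\omega_0$ that uses the same rings and directions as $X$. On $\{0\in\CK\}$, it has a regeneration time. For large $R$, except with small probability, this happens before $X'$ reaches level $R$. Fix $R$ and let $\mu\downarrow0$. On $\{0\in\CK\}$, except with vanishing probability, the two histories agree up to time $H_{R^2}$, and $H_{R^2}\leq\mu^{-1/2}$. On $G_R^*$, the regeneration time of $X'$ is then also one for $X$, by \eqref{EGstar}. Now let $R\to\infty$.
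\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The limits \eqref{ET2} follow from \eqref{Eformula}, \eqref{Ev0}, \eqref{Esigma} and \eqref{Elimit2}.

For the scaling limit, Lemma~\ref{Lstart} allows us to condition on $\{\tau_1\leq\mu^{-1/2}\}$ instead of $\{0\in\CK\}$. This does not change the law of the blocks after $\tau_1$. Let $k(w):=1+\lfloor w/(\mu m_0)\rfloor$ and $\Gamma_\mu(w):=\mu\tau_{k(w)}$. This process has independent increments, and
$$\QQ_\mu\big[e^{-\theta\mu\tau}\big]^{k(w)-1}=\big(1-\mu\Phi_\mu(\theta)\big)^{k(w)-1}.$$
By \eqref{Elimit1}, $\Gamma_\mu$ converges in law to $\Gamma$. Since $\Gamma$ is strictly increasing and unbounded, the inverses $W_\mu$ converge in law, locally uniformly, to the continuous process $W$.

By \eqref{Esize1}, \eqref{Esize2}, Lemma~\ref{Lcompare} and Kolmogorov's inequality, we have $\mu X_{\tau_{k(w)}}\to w\,v_0$ in probability, locally uniformly in $w$. Also, $\mu$ times the largest radius among the first $k(w)$ pieces tends to $0$ in probability. Hence $\mu X_{t/\mu}-W_\mu(t)\,v_0\to0$ in probability, locally uniformly in $t$.
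\end{proof}

\subsection{The walk without an infinite cluster}
\label{S2.7}
The lower bounds in Theorem~\ref{T3} are contained in Lemma~\ref{Lexit}. We turn to the upper bounds. For $p<p_c$, we use the observation from \cite{PSS} that the edges which are open at some time in a short interval still form a subcritical percolation.

\begin{lemma}
\label{Lsub}
If $p<p_c$, then $|v_\mu|\leq C\mu$.
\end{lemma}
\begin{proof}
Choose $\ve>0$ such that $p':=1-(1-p)e^{-p\ve}<p_c$. Call an edge $k$-open if it is open at some time in $[(k-1)\ve/\mu,\,k\ve/\mu]$. For each $k$, this defines a percolation with parameter $p'$. Let $\chi(x)$ be the probability that $0$ and $x$ are connected in it. By \cite[Theorem 5.4]{Gr}, we have $A:=\sum_xe^{c|x|}\chi(x)<\infty$ for some $c>0$.

Erase the loops of $X$ up to time $n\ve/\mu$ in chronological order. The edges of the remaining self-avoiding path were crossed at increasing times. So there are sites $0=x_0,x_1,\ldots,x_n=X_{n\ve/\mu}$ and edge-disjoint paths from $x_{k-1}$ to $x_k$, the $k$th of which is $k$-open. Different edges evolve independently. By the van den Berg--Kesten--Reimer inequality for products of finite probability spaces \cite{Re}, such paths exist for given sites with probability at most $\prod_k\chi(x_k-x_{k-1})$. Summing over the sites gives $\EE_\mu[\exp(c|X_{n\ve/\mu}|)]\leq A^n$. Hence $|v_\mu|\leq\mu\log(A)/(c\ve)$.
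\end{proof}

At $p_c$, deep traps have a subexponential cost. We obtain them by the usual concatenation of finite clusters.

\begin{lemma}
\label{Ltrap}
Let $p=p_c$ and assume that there is no infinite cluster. For every $\ve>0$, there is an $A<\infty$ such that for all large $n$, with probability at least $e^{-\ve n}$, the cluster $\CC$ of $0$ is contained in $\{x\cdot\ell\geq0,\ |x|\leq An\}$ and contains a site of level at least $n$.
\end{lemma}
\begin{proof}
The cluster $\CC$ is finite, and its expected size at $p_c$ is infinite, see \cite[Chapter 10]{Gr}. So there are infinitely many $m$ such that its diameter in the supremum norm equals $m$ with probability at least $m^{-d-2}$. Every vector of supremum norm $m$ is mapped by some symmetry of the lattice to a vector of level at least $am$. We apply such a symmetry, fix the positions of a lowest and a highest site of the cluster, and move the lowest one to $0$. This yields a site $z$ with $z\cdot\ell\geq am$ such that
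$$F:=\big\{z\in\CC\subset\{0\leq x\cdot\ell\leq z\cdot\ell\}\cap[-m,m]^d\big\}$$
has probability at least $cm^{-3d-2}$.

Let $k:=\lceil n/(am)\rceil$. The translates of $F$ by $j(z+2e_1)$, $j=0,\ldots,k-1$, are independent, because no edge meets two of the translated slabs. Assume that they all occur. At each of the sites $j(z+2e_1)-e_1$, $j=1,\ldots,k-1$, open the two edges parallel to $e_1$ and close the others. This joins the $k$ clusters into one of the required form. The resulting event has probability at least $(cm^{-3d-2})^k$, with $c$ independent of $m$. If $m$ was chosen large enough, this exceeds $e^{-\ve n}$ for large $n$.
\end{proof}

The following lemma completes the proof of Theorem~\ref{T3}.

\begin{lemma}
\label{Lcrit}
Under the assumptions of Lemma~\ref{Ltrap}, we have $v_\mu\cdot\ell\leq\mu^{1+o(1)}$.
\end{lemma}
\begin{proof}
Fix $\ve$ and $A$ as in Lemma~\ref{Ltrap}, and let $\mu$ be small. Let $n:=\lceil\lambda^{-1}\log(1/\mu)\rceil$ and $t:=1/(\mu n^d)$. Let $h>0$, condition on $\CF_{H_h}$, and write $x:=X_{H_h}$ and $y:=x+e_1$. By \eqref{Efresh}, the next examination takes the walk to $y$ with probability $p\,q(e_1)$. At that moment, $\{x,y\}$ is the only examined edge with an endpoint of level at least $y\cdot\ell$. Let $\CC$ be the current cluster of $y$ after removal of this edge. With conditional probability at least $e^{-\ve n}$, the set $\CC-y$ is as in Lemma~\ref{Ltrap}. Then, with probability at least $c$, no edge meeting $\CC$ is refreshed during the next $t$ units of time.

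During this time, and until it returns to $x$, the walk moves like the static walk on the network $\CC\cup\{x\}$. Let $z\in\CC$ have level at least $y\cdot\ell+n$. No edge of $\CC$ has a larger resistance than $\{x,y\}$. So the static walk hits $z$ before $x$ with probability at least $1/(1+|\CC|)$. By \eqref{Eback}, starting in $z$, the expected number of its jumps from $y$ to $x$ within time $t$ is at most
$$t\,\frac{\pi(y)}{\pi(z)}\leq t\mu^2\leq\frac12.$$
Hence it stays in $\CC$ for time $t$ with probability at least $cn^{-d}$. Altogether,
$$\PP_\mu\big[H_{h+An+3}-H_h\geq t\bigm|\CF_{H_h}\big]\geq c\,n^{-d}e^{-\ve n}.$$
We apply this to the multiples of $An+3$ and compare with independent trials. This gives
$$\frac1{v_\mu\cdot\ell}=\lim_{h\to\infty}\frac{H_h}h\geq\frac{c\,t\,n^{-d}e^{-\ve n}}{An+3}=\mu^{-1+\ve/\lambda+o(1)}.$$
Since $\ve>0$ was arbitrary, the claim follows.
\end{proof}

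\end{document}
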